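\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obv}{Observation}
\newtheorem{que}{Question}

\begin{document}

\title[Lie groups acting on the line]{Characterization of Lie groups acting on the line without regularity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected Lie groups that are isomorphic, as abstract groups, to groups of increasing homeomorphisms of the real line. They are the direct products of a simply connected solvable group and finitely many copies of the universal cover of $\SL_2(\R)$. We solve the same problem for the circle and for the ordered set of rationals, and we extend the answer on the line to connected, second countable, locally compact groups. This settles the order-preserving form of Ulam's problem for connected groups. As a consequence, the group of increasing real analytic germs acts faithfully on the line, while some left-orderable Lie groups do not.
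\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide which connected Lie groups act faithfully on the real line by increasing bijections, when nothing is assumed about how the bijection depends on the group element. The two halves of the Levi decomposition turn out to behave in opposite ways. On the semisimple half, monotonicity and the group law enforce continuity. For solvable groups, torsion is the only obstruction.

For continuous actions the answer goes back to Lie and Brouwer. On each nontrivial orbit the group acts through the translation group, the affine group or the universal cover $E$ of $\SL_2(\R)$ (see \cite[Section 4.1]{Ghys}). For instance, the Heisenberg group has no faithful continuous action on the line.

Without continuity, two lines of research lead to our question. The first is Ulam's problem \cite{Ulam}: does every Lie group act faithfully on a countable set? The linear case was solved by Thomas \cite{Thomas}, and again by Kallman \cite{Kallman} and by Ershov and Churkin \cite{EC}. Monod \cite{Monod} treated nilpotent groups, and Conversano and Monod \cite{CM} groups with a linear Levi factor. Recently Monod and Thom \cite{MT} gave a positive answer for all second countable locally compact groups. These results say nothing about invariant orders.

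The second is the realization problem for ordered groups. A countable group acts faithfully on the line if and only if it is left-orderable. This criterion fails for groups of the cardinality of the continuum, as examples of Mann and of Rivas show (see \cite{Mann} and \cite[Section 2]{Navas}). In particular, Mann proved that the left-orderable group of germs of increasing homeomorphisms has no nontrivial action on the line. No substitute for the criterion seems to be known. For Lie groups the realization problem is the order-preserving form of Ulam's question, and we have not found this case formulated or answered in the literature.

We solve it for connected groups (Theorem \ref{T:main}). A connected Lie group acts faithfully on the line exactly when it has the form $S\times E^m$, where $S$ is simply connected and solvable. It acts faithfully on $(\Q,<)$ exactly when, in addition, $m=0$. We also give the complete list for the circle, and extend the first two results to connected locally compact groups (Theorem \ref{T:lc}).

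Our starting point is the argument by which Burai, Kiss and Szokol \cite{BKS} removed continuity from Acz\'el's characterization of quasi-arithmetic means (for later developments see \cite{KO,KS}). They construct a strictly increasing parametrization and show that it has no gap, because the operation would carry one gap to uncountably many pairwise disjoint ones. With a group action in place of the mean, this argument supplies our two obstructions, Theorem \ref{T:gap} and Lemma \ref{L:adic}. Theorem \ref{T:gap} may well be known to specialists, and Lemma \ref{L:adic} is close in spirit to Rivas's example.

The same count of disjoint translates also shows that the ordered sets constructed in Theorem \ref{T:solvable} are countable. That construction rests on the idea of Thomas to identify $\C$ with a field of Puiseux series, and the resulting actions resemble Plante's actions of wreath products \cite{Plante}. An arbitrary identification does not suffice for us, since a point stabilizer in an order-preserving action must be closed under taking roots. The additional ingredient is Zilber's theorem on covers of the multiplicative group \cite{Zilber,BZ}, which provides an identification compatible with the exponential function.

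Section \ref{S:prelim} fixes the terminology and quotes the results we rely on. The theorems and their consequences are proved in Section \ref{S:main}. Section \ref{S:further} lists some cases that remain open.

\section{Preliminary results and notations}\label{S:prelim}

All actions below are actions of abstract groups. On a linearly ordered set a group acts by increasing bijections, and on the circle $\T=\R/\Z$ by orientation-preserving homeomorphisms. An action on $\Q$ extends to $\R$, and an action on $\R$ extends to an action on the circle with a fixed point. An increasing bijection of finite order is the identity. We write $\Fix(g)$ for the set of fixed points of $g$.

We call a group
\begin{enumerate}[(i)]
\item \textit{left-orderable}, if it has a linear order invariant under left multiplication;
\item \textit{$\Q$-representable}, if it acts faithfully on a countable linearly ordered set.
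\end{enumerate}
If $X$ is a nonempty countable linearly ordered set, then the lexicographic product $X\times\Q$ is isomorphic to $\Q$. So (ii) means that the group acts faithfully on $\Q$. Torsion-free nilpotent groups are left-orderable, and so is any extension of one left-orderable group by another.

\begin{obv}\label{O:closure}
Let $G$ be a group and $N$ a normal subgroup.
\begin{enumerate}[\rm(i)]
\item If $G$ has countably many actions on countable linearly ordered sets whose kernels intersect trivially, then $G$ is $\Q$-representable.
\item Torsion-free abelian groups of cardinality at most $2^{\aleph_0}$ are $\Q$-representable.
\item If $N$ is $\Q$-representable and $G/N$ is countable, torsion-free and abelian, then $G$ is $\Q$-representable.
\item If $N$ acts faithfully on $\R$ and $G/N\cong\Q/\Z$, then $G$ acts faithfully on the circle.
\end{enumerate}
\end{obv}

\begin{proof}
For (i), take the ordered sum of the given sets. Every group in (ii) embeds in $\Q^\N$, so (i) applies.

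Let $N$ act faithfully on $X$, write $A=G/N$ additively, and choose a section $s\colon A\to G$ of the quotient map $g\mapsto\bar g$. The formula
\begin{equation}\label{E:induced}
g\cdot(a,x)=\big(\bar g+a,\ s(\bar g+a)^{-1}g\,s(a)\cdot x\big)
\end{equation}
defines a faithful action of $G$ on $A\times X$. In (iii) we give $A$ a translation invariant linear order, and then \eqref{E:induced} preserves the lexicographic order.

In (iv) we take $X=[-\infty,\infty]$ and replace each point of $\Q/\Z\subset\T$ by a copy of $X$. The result is again a circle. Let $g$ act on the inserted intervals by \eqref{E:induced}, and on the other points by the rotation through $\bar g$. This action preserves the cyclic order.
\end{proof}

Throughout, $E$ is the universal covering group of $\SL_2(\R)$, and $(k_\theta)_{\theta\in\R}$ is the one-parameter subgroup lifting the rotations. The group $E$ is perfect, and its centre is generated by $k_\pi$. The element $z:=k_{2\pi}$ generates the kernel of $E\to\SL_2(\R)$, and it acts trivially in every continuous finite-dimensional representation of $E$.

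Let $B\subset E$ be the connected subgroup lifting the upper triangular matrices with positive diagonal. The map $\theta\mapsto k_\theta B$ identifies $\R$ with $E/B$. In this way $E$ acts faithfully on $\R$, lifting the action of $\PSL_2(\R)$ on the projective line $\R/\pi\Z$. We call this the \textit{standard action}. Since $\PSL_2(\R)$ is transitive on positively oriented triples, the standard action is transitive on
\begin{equation}\label{E:triples}
\{(\alpha,\beta,\gamma)\in\R^3:\alpha<\beta<\gamma<\alpha+\pi\}.
\end{equation}

We use the following standard facts (see e.g. \cite{Hochschild}).
\begin{enumerate}[(F1)]
\item A simply connected Lie group is a semidirect product $S\rtimes L$, where $S$ is simply connected and solvable, and $L$ is a product of simply connected groups with simple Lie algebras. Every simple real Lie algebra other than $\mathfrak{sl}_2(\R)$ contains $\mathfrak{su}(2)$.
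\item A simply connected solvable Lie group has a faithful continuous finite-dimensional representation. By Lie's theorem it can be taken to consist of upper triangular complex matrices.
\item If $H$ and $H'$ are subgroups of a group, $H$ is perfect and $[H,[H,H']]=1$, then $[H,H']=1$. This is a case of the three subgroups lemma.
\end{enumerate}

The rotation number $\rot(g)\in\T$ of a circle homeomorphism is invariant under orientation-preserving conjugation. Its relation to invariant measures is classical (see \cite[Section 6]{Ghys}).

\begin{thm}\label{T:rot}
If an action of a group $H$ on the circle preserves a Borel probability measure, then $\rot\colon H\to\T$ is a homomorphism, and its kernel fixes every point of the support of the measure.
\end{thm}

A solvable group is amenable, so it preserves a probability measure on each nonempty closed invariant set. It also follows from Theorem \ref{T:rot} that a finite group acting faithfully on the circle is cyclic.

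The next theorem is due to Zilber \cite{Zilber}. Its proof was completed by Bays and Zilber \cite[Theorem 2.1]{BZ}.

\begin{thm}\label{T:Zilber}
Let $P$ be an algebraically closed field of characteristic zero and of cardinality $2^{\aleph_0}$. Let $V$ be a divisible torsion-free abelian group, and let $\ex\colon V\to P^\times$ be a surjective homomorphism with infinite cyclic kernel. Then there are a field isomorphism $\sigma\colon\C\to P$ and a group isomorphism $\psi\colon\C\to V$ such that
\[
\sigma(e^w)=\ex(\psi(w)),\qquad w\in\C.
\]
\end{thm}

Finally, we recall the structure theory of Iwasawa \cite{Iwasawa} and Yamabe \cite{Yamabe} (for (ii) see also \cite{HM2}).

\begin{thm}\label{T:Iwasawa}
Let $G$ be a connected locally compact group.
\begin{enumerate}[\rm(i)]
\item $G$ has a maximal compact subgroup. Any such subgroup $K$ is connected and contains all compact normal subgroups, and the inclusion $K\subset G$ is a homotopy equivalence.
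\item There are a compact normal subgroup $N$, a simply connected Lie group $L$ and a continuous homomorphism $\varphi\colon L\to G$ such that $(l,n)\mapsto\varphi(l)n$ is an open surjective homomorphism $L\times N\to G$ with discrete kernel.
\end{enumerate}
\end{thm}

\section{Main results}\label{S:main}

\begin{thm}\label{T:gap}
Let $E$ act on the circle. Then $B$ has a fixed point, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $E$ acts transitively.
\item $\Fix(z)$ is nonempty, $E$ fixes each of its points, and $E$ acts transitively on each component of its complement.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{First step:} The group $B$ has a fixed point.

Since $B$ is solvable, $\rot$ is a homomorphism on $B$, and it vanishes on the unipotent subgroup $[B,B]$. A diagonal element $b\in B$ is conjugate in $E$ to $b^{-1}$, so $\rot(b^2)=0$. Every diagonal element of $B$ is such a square. Hence $\rot$ vanishes on $B$, and by Theorem \ref{T:rot} some point $p$ is fixed by $B$.

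\textbf{Second step:} The map $f(\theta):=k_\theta p$ is constant or locally strictly monotone.

This map intertwines the standard action with the given one, and its range is the orbit $Ep$. Suppose that $f(\alpha)=f(\beta)$ for one pair with $\alpha<\beta<\alpha+\pi$. By transitivity on \eqref{E:triples}, the same holds for all such pairs. Then $f$ is constant and $p$ is fixed by $E$.

Otherwise the images of all triples in \eqref{E:triples} consist of distinct points and have the same cyclic orientation, which we may assume to be positive. We cut the circle at $f(0)$ and regard the rest as an interval. Then $f$ is a strictly increasing function on $]0,\pi[$.

\textbf{Third step:} $E$ is transitive or has a fixed point.

We may assume that $f$ is not constant. Suppose that $f$ is discontinuous at some point. We have $f(\theta+\alpha)=k_\alpha f(\theta)$, and each $k_\alpha$ is a homeomorphism, so $f$ is discontinuous at every point. Then the gaps
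\[
]f(\theta-),f(\theta+)[\,,\qquad 0<\theta<\pi,
\]
are uncountably many pairwise disjoint nonempty open intervals, which is impossible. Thus $f$ is continuous, and $f(]0,\pi[)$ is an open arc. Consequently the orbit $Ep$ is open and connected. It is either the whole circle, or an open arc whose endpoints are fixed by $E$.

\textbf{Fourth step:} If $E$ has a fixed point, then (b) holds.

Cutting the circle at the fixed point, we get an invariant linear order on the nonempty set $\Fix(z)$. On this set $E$ acts through $\SL_2(\R)$, which is generated by elements of finite order. So $E$ fixes $\Fix(z)$ pointwise, and it preserves each component $J$ of the complement.

Since $z$ has no fixed point in $J$, the quotient $J/\langle z\rangle$ is a circle on which $E$ acts. Suppose that $E$ fixes a point of this circle. Then $E$ acts by translations on an orbit $\{z^nx:n\in\Z\}$, which gives a homomorphism $E\to\Z$ with $z\mapsto1$. This is impossible, because $E$ is perfect. By the third step $E$ is transitive on $J/\langle z\rangle$, and hence on $J$.
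\end{proof}

For solvable groups there is no such rigidity.

\begin{thm}\label{T:solvable}
Every simply connected solvable Lie group is $\Q$-representable.
\end{thm}

\begin{proof}
Let $P=\bigcup_{m\ge1}\overline{\Q}((\varepsilon^{1/m}))$ be the field of Puiseux series over the algebraic numbers. It is algebraically closed and has cardinality $2^{\aleph_0}$. Let $v\colon P\to\Q\cup\{\infty\}$ be its valuation, and put
\[
\cO:=\{x\in P:v(x)\ge0\},\qquad \fm:=\{x\in P:v(x)>0\}.
\]
With the metric $2^{-v(x-y)}$, $P$ is a topological field. It is separable, since the finite sums of monomials are dense.

\textbf{First step:} There are a field isomorphism $\sigma\colon\C\to P$ and a homomorphism $\lambda$ from $(\C,+)$ to a countable torsion-free abelian group such that
\begin{equation}\label{E:lambda}
\lambda(w)=0\quad\Longrightarrow\quad\sigma(e^w)\in1+\fm.
\end{equation}

Every element of $P^\times$ can be written uniquely as $c\,\varepsilon^qu$ with $c\in\overline{\Q}^\times$, $q\in\Q$ and $u\in1+\fm$. The multiplicative group $1+\fm$ is divisible, by the binomial series. It is torsion-free, because all roots of unity lie in $\overline{\Q}$. The set $V_0:=\{a\in\C:e^a\in\overline{\Q}\}$ is a countable $\Q$-vector space. Hence
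\[
V:=V_0\times\Q\times(1+\fm),\qquad \ex(a,q,u):=e^a\varepsilon^qu
\]
satisfy the assumptions of Theorem \ref{T:Zilber}. Take $\sigma$ and $\psi$ from that theorem, and let $\lambda$ be $\psi$ followed by the projection onto $V_0\times\Q$. Then \eqref{E:lambda} holds.

\textbf{Second step:} We introduce a chain of subgroups of countable index.

Fix $n\ge2$. Let $\cT$ be the group of upper triangular $n\times n$ matrices over $P$ whose diagonal entries lie in $1+\fm$. For $g\in\cT$ and $r\in\Q$ put
\[
\nu(g):=\min_{i<j}\frac{v(g_{ij})}{j-i}\in\Q\cup\{\infty\},\qquad \cT_r:=\{g\in\cT:\nu(g)\ge r\}.
\]
The set $\cT_0$ consists of the elements of $\cT$ with entries in $\cO$, so it is an open subgroup. Its cosets are pairwise disjoint open subsets of a separable metric space. Therefore $\cT/\cT_0$ is countable.

Let $U$ be the group of upper unitriangular $n\times n$ matrices over $\overline{\Q}$. Reduction modulo $\fm$ is a homomorphism $\rho_0\colon\cT_0\to U$. Conjugation by $\delta_r:=\mathrm{diag}(\varepsilon^r,\varepsilon^{2r},\dots,\varepsilon^{nr})$ is an automorphism of $\cT$ which multiplies the entry $g_{ij}$ by $\varepsilon^{-r(j-i)}$. Thus $\cT_r=\delta_r^{-1}\cT_0\delta_r$ is a subgroup, and $\rho_r(g):=\rho_0(\delta_rg\delta_r^{-1})$ is a homomorphism $\cT_r\to U$. It satisfies
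\begin{equation}\label{E:kernel}
\rho_r(g)=1\quad\Longleftrightarrow\quad\nu(g)>r,\qquad g\in\cT_r.
\end{equation}

\textbf{Third step:} The group $\cT$ is $\Q$-representable.

Since $U$ is torsion-free and nilpotent, it has a left-invariant linear order. Let $U^+$ be the set of elements greater than $1$, and put
\[
\Pi:=\{g\in\cT:\nu(g)<0,\ \rho_{\nu(g)}(g)\in U^+\}.
\]
By \eqref{E:kernel} and $\nu(g^{-1})=\nu(g)$, the group $\cT$ is the disjoint union of $\cT_0$, $\Pi$ and $\Pi^{-1}$.

Let $g,h\in\Pi\cup\cT_0$, not both in $\cT_0$, and let $r=\min\{\nu(g),\nu(h)\}<0$. Then $\rho_r(g)$ and $\rho_r(h)$ belong to $U^+\cup\{1\}$, and they are not both equal to $1$. So $\rho_r(gh)\in U^+$, which gives $\nu(gh)=r$ and $gh\in\Pi$. It follows that
\[
g\cT_0<h\cT_0\quad:\Longleftrightarrow\quad g^{-1}h\in\Pi
\]
is a well-defined $\cT$-invariant linear order on $\cT/\cT_0$.

Conjugating by $\delta_r$, we see that each $\cT/\cT_r$ is countable and has an invariant linear order. An element acting trivially on all these sets lies in $\bigcap_r\cT_r$, so it is diagonal. Diagonal matrices are separated by the homomorphism $\cT\to(1+\fm)^n$ which records the diagonal. Parts (i) and (ii) of Observation \ref{O:closure} now give the claim.

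\textbf{Fourth step:} Let $S$ be a simply connected solvable Lie group.

By (F2) we may regard $S$ as a group of upper triangular complex $n\times n$ matrices. Since $S$ is simply connected, its diagonal characters have the form $g_{ii}=e^{\ell_i(g)}$ with homomorphisms $\ell_i\colon S\to\C$. Let $S_0$ be the common kernel of the homomorphisms $\lambda\circ\ell_i$. Then $S/S_0$ is countable, torsion-free and abelian. By \eqref{E:lambda}, applying $\sigma$ to the entries embeds $S_0$ in $\cT$. So $S_0$ is $\Q$-representable, and by Observation \ref{O:closure}(iii) so is $S$.
\end{proof}

We can now prove the characterization. A Lie group is said to be \textit{admissible} if it is isomorphic to $S\times E^m$, where $m\ge0$ and $S$ is a simply connected solvable Lie group, possibly trivial.

\begin{thm}\label{T:main}
Let $G$ be a connected Lie group.
\begin{enumerate}[\rm(i)]
\item $G$ acts faithfully on $\Q$ if and only if it is simply connected and solvable.
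\item $G$ acts faithfully on $\R$ if and only if it is admissible.
\item $G$ acts faithfully on the circle if and only if it is admissible, or a finite cover of $\PSL_2(\R)$, or a semidirect product of Lie groups $G_0\rtimes\T$ with $G_0$ admissible.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{First step:} The conditions are sufficient.

For (i) this is Theorem \ref{T:solvable}. For (ii), let the factors of $S\times E^m$ act on disjoint open intervals, using Theorem \ref{T:solvable} and the standard action. Admissible groups then act faithfully on the circle as well. The finite cover $E/\langle k_{n\pi}\rangle$ of $\PSL_2(\R)$ acts faithfully on $\R/n\pi\Z$.

Let $G=G_0\rtimes\T$ with $G_0=S\times E^m$. The Lie algebra of $E^m$ is the last term of the derived series of the Lie algebra of $G$. So it is a semisimple ideal, and hence a direct summand with a solvable complement. Thus the universal cover $G_0\rtimes\R$ of $G$ is admissible, and it acts faithfully on $\R$. Write $\R=\Q\oplus W$ as a vector space over $\Q$. The subgroup $G_0\rtimes W$ maps injectively onto a normal subgroup of $G$ with quotient $\Q/\Z$. Observation \ref{O:closure}(iv) gives a faithful action of $G$ on the circle.

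\medskip
In the next four steps we suppose that $G$ acts faithfully on the circle. Its universal cover $\widetilde G=S\rtimes L$ then acts with the discrete kernel $D=\ker(\widetilde G\to G)$.

\textbf{Second step:} We have $L=E_1\times\dots\times E_m$, where each $E_i$ is a copy of $E$.

Both $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ have noncyclic finite subgroups, so neither is contained in $G$. The claim follows from (F1). We denote by $z_i$ the element $z$ of $E_i$. Since $\Ad(z_i)$ is trivial, $z_i$ is central in $\widetilde G$.

\textbf{Third step:} If some $E_i$ is transitive, then $\widetilde G=E_i$.

By Theorem \ref{T:rot}, the kernel of $\rot\colon S\to\T$ has a fixed point. This kernel is normal in $\widetilde G$, so by transitivity it fixes every point. It contains $[E_i,S]$. Hence $S$, like the factors $E_j$ with $j\ne i$, acts by homeomorphisms commuting with the action of $E_i$.

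Let $c$ be any homeomorphism commuting with this action. Identify $E_i$ with $E$, and let $p$ be a fixed point of $B$. Then $c(p)=k_\theta p$ for some $\theta$, and this point is fixed by both $B$ and $k_\theta Bk_\theta^{-1}$. If $\theta\notin\pi\Z$, these two subgroups generate $E$, contrary to transitivity. So $k_\theta$ is central in $E$, and $c$ coincides with $k_\theta$ on the orbit of $p$, that is, everywhere.

Thus $S$ and the $E_j$ with $j\neq i$ act through a cyclic group. They are generated by one-parameter subgroups, which are divisible, so they act trivially. Being connected subgroups of $D$, they are trivial.

In this case $G$ is $E$ or a finite cover of $\PSL_2(\R)$. From now on we assume that alternative (b) of Theorem \ref{T:gap} holds for every $E_i$.

\textbf{Fourth step:} Each $E_i$ commutes with $S$, so $\widetilde G=S\times E^m$.

The set $\Fix(z_i)$ is invariant under $\widetilde G$ and is fixed pointwise by $E_i$. Therefore the solvable group $N:=[E_i,S]$ fixes it pointwise and preserves each component $J$ of its complement. Both $N$ and $E_i$ act on the circle $J/\langle z_i\rangle$, and $E_i$ normalizes $N$.

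On this circle $\rot$ is a homomorphism on $N$ which is invariant under conjugation by $E_i$. So it vanishes on $M:=[E_i,N]$, and $M$ has a fixed point there. Since $E_i$ normalizes $M$ and is transitive, $M$ acts trivially on $J/\langle z_i\rangle$. In other words, each element of $M$ acts on $J$ as a power of $z_i$.

This holds for every $J$, so $[E_i,[E_i,[E_i,S]]]$ acts trivially on the original circle. Applying (F3) twice in $G$, we obtain $[E_i,S]\subset D$. The group $[E_i,S]$ is connected, so it is trivial.

\textbf{Fifth step:} $G$ is admissible or of the form $G_0\rtimes\T$ with $G_0$ admissible.

We first find a $G$-invariant probability measure. If $m=0$, then $G$ is solvable and such a measure exists. If $m\ge1$, then $E_1$ acts nontrivially, so the boundary $F$ of $\Fix(z_1)$ is nonempty. It is closed, nowhere dense and $G$-invariant. By Theorem \ref{T:gap} the orbits of each $E_j$ are points or open arcs, so $E^m$ fixes $F$ pointwise. An $S$-invariant probability measure on $F$ is therefore $G$-invariant. By Theorem \ref{T:rot} the group $[G,G]$ has a fixed point, and hence it is torsion-free.

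Let $K$ be a maximal compact subgroup of $G$. It is connected and its finite subgroups are cyclic, so it is trivial or a circle. If $K$ is trivial, then $G=\widetilde G$ is admissible by Theorem \ref{T:Iwasawa}(i).

If $K$ is a circle, then it lifts to a one-parameter subgroup $(c_t)$ of $\widetilde G$ such that $c_1$ generates $D$. The image of $c_{1/2}$ in $G$ has order two, so $c_{1/2}\notin[\widetilde G,\widetilde G]$. The quotient $\widetilde G/[\widetilde G,\widetilde G]$ is a vector group. Hence there is a continuous homomorphism $\ell\colon\widetilde G\to\R$ with $\ell(c_t)=t$. Put $G_0:=\ker\ell$. Then $\widetilde G=G_0\rtimes\{c_t:t\in\R\}$, so $G_0$ is connected and simply connected, and $G\cong G_0\rtimes\T$. Finally, $G_0=(S\cap\ker\ell)\times E^m$ is admissible. This completes the proof of (iii).

\textbf{Sixth step:} The conditions in (i) and (ii) are necessary.

A group acting faithfully on $\R$ is torsion-free and acts faithfully on the circle. Among the groups in (iii), only the admissible ones are torsion-free. This proves (ii).

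A faithful action on $\Q$ extends to $\R$, so the group has the form $S\times E^m$. If $m\ge1$, then by Theorem \ref{T:gap} some orbit of $E$ is a nonempty open interval. It contains both rational and irrational points, contrary to the invariance of $\Q$. So $m=0$.
\end{proof}

Beyond Lie groups a second obstruction appears, and it again comes from disjoint translates. Let $\Z_2$ denote the additive group of $2$-adic integers.

\begin{lem}\label{L:adic}
Let $c$ be an increasing bijection of $\R$, and let $j$ be an action of $\Z_2$ on $\R$. Suppose that $j(t)\,c\,j(t)^{-1}$ equals $c$ for $t\in2\Z_2$ and $c^{-1}$ for all other $t$. Then $c$ is the identity.
\end{lem}

\begin{proof}
Suppose that $J$ is a component of $\R\setminus\Fix(c)$. The group $\Z_2$ permutes these components and preserves their order. Assume that $j(t)J=J$ for some $t\ne0$, and write $t=2^nu$ with $u\notin2\Z_2$. A power of $j(u)$ preserves $J$, so $j(u)$ itself preserves $J$. Then $j(u)$ conjugates $c$ to $c^{-1}$ on $J$. This is impossible, since one of these maps moves all points of $J$ to the right and the other moves them to the left.

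Hence the intervals $j(t)J$, $t\in\Z_2$, are pairwise disjoint. There are uncountably many of them, which is a contradiction.
\end{proof}

\begin{thm}\label{T:lc}
A connected, second countable, locally compact group $G$ acts faithfully on $\R$ if and only if it has a compact, central, torsion-free subgroup $K$ such that $G/K$ is an admissible Lie group. It acts faithfully on $\Q$ if and only if, in addition, $G/K$ is solvable.
\end{thm}

\begin{proof}
Take $N$, $L$ and $\varphi$ from Theorem \ref{T:Iwasawa}(ii), and let $\mathfrak l$ be the Lie algebra of $L$. Then $G/N$ is a Lie group with Lie algebra $\mathfrak l$. Its adjoint representation gives a continuous representation $\Ad$ of $G$ with
\[
g\,\varphi(\exp X)\,g^{-1}=\varphi(\exp\Ad(g)X),\qquad g\in G,\ X\in\mathfrak l.
\]

\textbf{First step:} If $G$ acts faithfully on $\R$, then a maximal compact subgroup $K$ is torsion-free and central.

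The group $K$ is compact, connected and torsion-free. So it is abelian, because a nonabelian compact connected group contains a nontrivial image of $\mathrm{SU}(2)$ (see \cite[Chapter 9]{HM}).

Suppose that $\Ad(K)$ is nontrivial. Then $K$ rotates some plane in $\mathfrak l$ by a nontrivial character $\chi$. Since $K$ is connected, $\chi$ has infinite order in the dual group $\widehat K$. The dual of $\Z_2$ is the divisible group $\Z(2^\infty)$, so some homomorphism $\widehat K\to\Z(2^\infty)$ sends $\chi$ to the element of order two. Its dual is a homomorphism $j\colon\Z_2\to K$ such that $\chi\circ j$ is the character of order two. Choose $X$ in the plane with $c:=\varphi(\exp X)\ne1$. Then $c$ and $j$ contradict Lemma \ref{L:adic}.

Thus $K$ commutes with $\varphi(L)$. It also commutes with $N\subset K$, so it is central.

\textbf{Second step:} Suppose that a maximal compact subgroup $K$ is torsion-free and central. We show that $G\cong L\times W$ as an abstract group, with $W$ torsion-free and abelian.

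Since $N\subset K$, the quotient $G/K$ is a Lie group. It has no nontrivial compact subgroup, so it is simply connected. Put $C:=\varphi^{-1}(K)$. Then $L/C\cong G/K$, and therefore $C$ is connected. The connected group $[L,C]$ lies in the discrete group $\ker\varphi$, so $C$ is central in $L$.

The connected abelian Lie group $C/\ker\varphi$ embeds in $K$. So it is torsion-free, and hence a vector group. As $C$ is a connected covering group of it, $\ker\varphi$ is trivial. The divisible group $\varphi(C)$ has a complement $W$ in $K$, and $G=\varphi(L)\times W$.

\textbf{Third step:} We finish the proof.

By the first step, a faithful action on $\R$ or on $\Q$ implies the hypothesis of the second step. So does the condition in the theorem, because an admissible group has no nontrivial compact subgroup. In either case $G\cong L\times W$, and $W$ is $\Q$-representable by Observation \ref{O:closure}(ii). Hence $G$ acts faithfully on $\R$, or on $\Q$, exactly when $L$ does.

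The subgroup $C$ is connected and central, so it lies in the radical of $L$. The groups $L$ and $L/C$ therefore have the same Levi factor. By (F3), this factor commutes with the radical in $L$ if and only if it does so in $L/C$. So $L$ is admissible, or solvable, exactly when $L/C\cong G/K$ is. Theorem \ref{T:main} gives the result.
\end{proof}

These theorems show that the classical criterion for countable groups holds for connected solvable Lie groups, and that neither ``solvable'' nor ``Lie'' can be omitted.

\begin{cor}\label{C:orderable}
A connected solvable Lie group acts faithfully on $\R$ if and only if it is left-orderable. The following groups are left-orderable but have no faithful action on $\R$:
\begin{enumerate}[\rm(i)]
\item the five-dimensional Lie group $\R^2\rtimes E$, where $E$ acts through $\SL_2(\R)$;
\item the connected metabelian locally compact group $\C\rtimes\widehat{\Q}$, where the compact dual $\widehat{\Q}$ of the discrete group $\Q$ acts by a nontrivial character.
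\end{enumerate}
\end{cor}

\begin{proof}
A left-orderable connected Lie group is torsion-free, and hence simply connected by Theorem \ref{T:Iwasawa}(i). If it is solvable, Theorem \ref{T:solvable} applies. Conversely, a group acting faithfully on $\R$ is left-orderable.

The groups in (i) and (ii) are extensions of left-orderable groups. The first one is not admissible. In the second one the maximal compact subgroup $\widehat{\Q}$ is not central.
\end{proof}

Our last consequence contrasts with Mann's theorem on germs of homeomorphisms.

\begin{cor}
The group of real formal power series $a_1x+a_2x^2+\cdots$ with $a_1>0$, under composition, acts faithfully on $\Q$ and on $\R$. In particular, so does the group of germs of increasing real analytic diffeomorphisms fixing $0$.
\end{cor}

\begin{proof}
Truncation modulo $x^{n+1}$ is a homomorphism onto a solvable Lie group diffeomorphic to $]0,\infty[\,\times\R^{n-1}$. The kernels of these homomorphisms intersect trivially. Apply Theorem \ref{T:solvable} and Observation \ref{O:closure}(i).
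\end{proof}

\section{Further directions}\label{S:further}

\subsection*{Problems on disconnected groups}
The realization problem for arbitrary groups of the cardinality of the continuum remains open. Our results do not even cover Lie groups with countably many components. Theorem \ref{T:main} gives a necessary condition on the identity component, but Observation \ref{O:closure}(iii) does not apply to a general group of components.

\begin{que}
Let $G$ be a left-orderable Lie group with countably many components, whose identity component is solvable. Does $G$ act faithfully on $\R$?
\end{que}

For totally disconnected groups, Lemma \ref{L:adic} already excludes the left-orderable group $\Z\rtimes\Z_2$ in which $\Z_2$ acts by its character of order two.

\begin{que}
Which second countable profinite groups act faithfully on $\R$?
\end{que}

\subsection*{Problems in dimension two}
Theorem \ref{T:gap} depends on the order of the circle. It is natural to ask how much of Theorem \ref{T:main} survives when no order is available.

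\begin{que}
Which connected Lie groups are isomorphic, as abstract groups, to groups of homeomorphisms of the plane?
\end{que}

\begin{thebibliography}{99}

\bibitem{BZ} M. Bays and B. Zilber, \emph{Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic}, Bull. Lond. Math. Soc. 43 (2011), 689--702; arXiv:0704.3561.

\bibitem{BKS} P. Burai, G. Kiss and P. Szokol, \emph{Characterization of quasi-arithmetic means without regularity condition}, Acta Math. Hungar. 165 (2021), 474--485.

\bibitem{CM} A. Conversano and N. Monod, \emph{Lie groups in the symmetric group: reducing Ulam's problem to the simple case}, J. Algebra (2024).

\bibitem{EC} Yu. L. Ershov and V. A. Churkin, \emph{One problem of Ulam}, Dokl. Math. 70 (2004), 896--898.

\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) 47 (2001), 329--407.

\bibitem{Hochschild} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, San Francisco, 1965.

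\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, 2nd ed., de Gruyter, Berlin, 2006.

\bibitem{HM2} K. H. Hofmann and S. A. Morris, \emph{Iwasawa's local splitting theorem for pro-Lie groups}, Forum Math. 20 (2008), 607--629.

\bibitem{Iwasawa} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. (2) 50 (1949), 507--558.

\bibitem{Kallman} R. R. Kallman, \emph{Every reasonably sized matrix group is a subgroup of $S_\infty$}, Fund. Math. 164 (2000), 35--40.

\bibitem{KO} G. Kiss and K. Okamura, \emph{On regularity-free characterization of bisymmetric means}, arXiv:2611.23300.

\bibitem{KS} G. Kiss and E. Shulman, \emph{$N$-ary quasi-arithmetic means and families without regularity}, arXiv:2606.05221.

\bibitem{Mann} K. Mann, \emph{Left-orderable groups that don't act on the line}, Math. Z. 280 (2015), 905--918; arXiv:1406.5575.

\bibitem{Monod} N. Monod, \emph{Lie groups as permutation groups: Ulam's problem in the nilpotent case}, J. Group Theory 25 (2022); arXiv:2110.01650.

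\bibitem{MT} N. Monod and A. Thom, \emph{Lie groups are countably representable}, arXiv:2610.18464.

\bibitem{Navas} A. Navas, \emph{Group actions on 1-manifolds: a list of very concrete open questions}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018; arXiv:1712.06462.

\bibitem{Plante} J. F. Plante, \emph{Solvable groups acting on the line}, Trans. Amer. Math. Soc. 278 (1983), 401--414.

\bibitem{Thomas} S. Thomas, \emph{Infinite products of finite simple groups II}, J. Group Theory 2 (1999), 401--434.

\bibitem{Ulam} S. M. Ulam, \emph{A Collection of Mathematical Problems}, Interscience, New York, 1960.

\bibitem{Yamabe} H. Yamabe, \emph{A generalization of a theorem of Gleason}, Ann. of Math. (2) 58 (1953), 351--365.

\bibitem{Zilber} B. Zilber, \emph{Covers of the multiplicative group of an algebraically closed field of characteristic zero}, J. London Math. Soc. (2) 74 (2006), 41--58.

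\end{thebibliography}

\end{document}
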